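# Ergodic virtual classes and unclassifiability: a proof from one density lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shani proved in ZF that an unstable ergodic name for a virtual equivalence class rules out classification by subsets of the ground model. His proof extends the classifying map to virtual classes by mutual genericity, and then applies the symmetry lemma of forcing to the extended map. We give a complete proof that uses one elementary lemma twice. The classifying map is evaluated only at actual points, and automorphisms never act on names.

## 1. The theorem and previous work

Models are transitive models of ZF, the ground model is $V$, and posets have a greatest element $1$. As usual, talk of generic filters can be read over a countable transitive model or translated into forcing statements. The following definitions are from [1]. For virtual classes, see also Kanovei [8] and Larson–Zapletal [9].

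Let $E$ be an equivalence relation on a Polish space $X$. An **absolute complete classification** of $E$ is a map $c$ on $X$, defined by a formula with parameters in $V$, such that
$$x\mathrel E y\iff c(x)=c(y)$$
in every extension of $V$, and such that $c(x)$ does not change on passing to a larger model. We need this only for generic extensions.

An **invariant in a model $M$** is a set in $M$ that equals $c(x)$ for some $x$ in a generic extension of $M$. In [1], the target $I$ of $c$ is taken to contain these sets; see the remark at the end.

A **stable virtual $E$-class** is a pair $(\mathbb Q,\sigma)$, where $\sigma$ is a $\mathbb Q$-name for a point of $X$, such that $(\mathbb Q,\sigma)\mathrel E(\mathbb Q,\sigma)$. Here $(\mathbb Q,\sigma)\mathrel E(\mathbb Q',\sigma')$ means that $\sigma[K]\mathrel E\sigma'[L]$ for every generic $K\times L\subseteq\mathbb Q\times\mathbb Q'$.

Let $\tau$ be a $\mathbb P$-name for a stable virtual $E$-class, and write $\tau[G]=(\mathbb Q_G,\sigma_G)$. Let $\Gamma\in V$ be the set of automorphisms $\gamma$ of $\mathbb P$ such that $\tau[G]\mathrel E\tau[\gamma G]$ for every generic $G$. By stability, $\Gamma$ contains the identity.

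- $\tau$ is **$(\mathbb P,E)$-ergodic** if for all $p,q\in\mathbb P$ there is $\gamma\in\Gamma$ with $\gamma p$ compatible with $q$.
- $\tau$ is **unstable** if $\tau[G]\mathrel E\tau[H]$ fails whenever $G,H$ are mutually generic.

**Theorem 1 (ZF; Shani [1, Theorem 1.4]).** *Suppose $\tau$ is unstable and $(\mathbb P,E)$-ergodic. Then $E$ has no absolute complete classification whose invariants in every $\mathbb P$-generic extension are subsets of $V$.*

**The known proof.** The only proof I know of is that of [1, §§2.3 and 3], which develops ideas from [2]. It takes three steps before instability gives a contradiction.

1. The map $c$ is extended to virtual classes. This uses the theorem that mutually generic extensions intersect in their ground model, which goes back to Solovay [5]. See [3, Corollary 2.3] for a proof, [2, Lemma 2.3] for the ZF statement, and [4, §2] for a similar use.
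2. The extended map is observed to classify virtual classes.
3. The symmetry lemma is applied to a name for the extended map's value at $\tau$, showing that this value is constant. This adapts the homogeneity argument of Feferman [6] and Lévy [7].

**What is new.** The contribution here is the proof. No extended map is constructed, so the second step disappears. The intersection theorem and the symmetry lemma are both replaced by Lemma 2 below. That lemma is the forcing form of the fact that a continuous real function which is constant on a dense set is constant. It is implicit in the classical arguments just cited, and the $\in$-induction below is also classical. The point is that this one lemma does all the work.

The printed proof in [1] is already short, with its first two steps left to the reader. The saving is in the tools and constructions that a complete proof needs. We assume only the following facts, both valid in ZF [10, Chapters 14–16].

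- **The forcing theorem.** Forcing is definable in the ground model, and a statement holds in a generic extension exactly when some condition in the filter forces it.
- **Forcing in two steps.** The $V$-generic filters on $\mathbb P*\dot{\mathbb Q}$ are the filters $G*K$ with $G$ generic over $V$ and $K\subseteq\dot{\mathbb Q}[G]$ generic over $V[G]$. Moreover, $V[G*K]=V[G][K]$. Products are a special case.

## 2. The proof

**Lemma 2.** *Let $\dot b$ be a name and $s$ a condition for a poset in a model $M$. Let $B$ be a set in an extension of $M$. Suppose every $r\le s$ belongs to an $M$-generic filter $g$ with $\dot b[g]=B$. Then*
$$B\cap M=\{u\in M: s\Vdash\check u\in\dot b\}\in M.$$

*Proof.* If $s\Vdash\check u\in\dot b$, then such a filter containing $s$ shows that $u\in B$. Otherwise some $r\le s$ forces $\check u\notin\dot b$, and such a filter containing $r$ shows that $u\notin B$. The displayed collection is definable in $M$ and has rank at most that of $\dot b$, so it belongs to $M$. ∎

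**Proof of Theorem 1.** Suppose $c$ is such a classification. Let $\dot{\mathbb Q}$ name $\mathbb Q_G$, and let $\dot c$ be a $\mathbb P*\dot{\mathbb Q}$-name with $\dot c[G*K]=c(\sigma_G[K])$ for every generic $G*K$. Fix any such $G*K$, and put
$$M=V[G],\qquad N=M[K],\qquad B=\dot c[G*K].$$

For $\gamma\in\Gamma$, the filter $\gamma G$ is $V$-generic and $V[\gamma G]=M$. If $L\subseteq\mathbb Q_{\gamma G}$ is $N$-generic, then $K\times L$ is $M$-generic, so $\sigma_G[K]\mathrel E\sigma_{\gamma G}[L]$. Since $c$ is absolute,
$$\dot c[\gamma G*L]=B\quad\text{for all }\gamma\in\Gamma\text{ and all }N\text{-generic }L\subseteq\mathbb Q_{\gamma G}.\tag{$*$}$$

**(a) The set $B\cap V$ does not depend on $G*K$.** Let $(q,\dot r)\in\mathbb P*\dot{\mathbb Q}$. Ergodicity says that $\{p:\exists\gamma\in\Gamma\ (\gamma p\le q)\}$ is dense, so $q\in\gamma G$ for some $\gamma\in\Gamma$. Taking $L\ni\dot r[\gamma G]$, we see that $(q,\dot r)$ belongs to one of the filters in $(*)$. By Lemma 2,
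$$B\cap V=\{u\in V:1\Vdash\check u\in\dot c\}.$$

**(b) The set $B$ belongs to $M$.** Fix an $N$-generic $L\subseteq\mathbb Q_G$. By $(*)$ with $\gamma$ the identity, $B\in N\cap M[L]$. Let $b$ be any member of this transitive class, say $b=\dot b[L]$ with $\dot b\in M$. Some $s\in L$ forces $\dot b=\check b$ over $N$. Every $N$-generic filter is $M$-generic, so Lemma 2 gives $b\cap M\in M$. By $\in$-induction, every such $b$ belongs to $M$.

By (b), $B$ is an invariant in $V[G]$, so $B\subseteq V$ by hypothesis. By (a), all the points $\sigma_G[K]$ therefore have the same value under $c$. But instability gives two of these points, in a common extension, that are not $E$-equivalent. This is a contradiction. ∎

## 3. The two applied forms

**Corollary 3 (ZF; [1, Theorems 1.5 and 1.6]).** *Let $\tau$ be unstable and $(\mathbb P,E)$-ergodic, and let $S$ be $\mathbb N$ or $\mathrm{On}$. If $\mathbb P$ adds no members of $\mathcal P^\alpha(S)$, then $E$ has no absolute complete classification by subsets of $\mathcal P^\alpha(S)$.*

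*Proof.* Suppose $c$ is such a classification. Let $B$ be an invariant in $V[G]$, say $B=c(x)$ in a generic extension $W$ of $V[G]$. By induction on $\alpha$, membership in $\mathcal P^\alpha(S)$ is absolute between $V[G]$ and $W$. Hence
$$B\subseteq\mathcal P^\alpha(S)^W\cap V[G]=\mathcal P^\alpha(S)^{V[G]}\subseteq V.$$
This contradicts Theorem 1. ∎

For analytic $E$ and countable $\alpha$, the conclusion $E\not\le_B{=^{+\alpha}}$ follows in the standard way. The Friedman–Stanley jump $=^{+\alpha}$ has a canonical absolute classification by subsets of $\mathcal P^\alpha(\mathbb N)\subseteq\mathcal P^\alpha(\mathrm{On})$; see [2, §2]. The assertion that a coded Borel map reduces $E$ to $=^{+\alpha}$ is $\mathbf\Pi^1_2$, so it persists to generic extensions by Shoenfield absoluteness. Composing a reduction with the canonical classification would contradict Corollary 3.

## 4. Remarks

**What else the proof gives.** Parts (a) and (b) use only that $c$ is absolute and $E$-invariant. Thus, for any such map, $c(\sigma_G[K])\cap V$ is a fixed element of $V$, with no restriction on the values of $c$. This includes [1, Lemma 3.3].

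The hypotheses of Theorem 1 can also be weakened. Instability is used only to obtain one inequivalent pair. Ergodicity is used only through the following property, which mentions no automorphisms:

> For every generic $G$ and every $q\in\mathbb P$, the model $V[G]$ contains a $V$-generic filter $H\ni q$ with $\tau[G]\mathrel E\tau[H]$.

Under this assumption the same proof applies, with $H$ in place of $\gamma G$.

**The target $I$.** In [1] the classification is written $c\colon X\to I$, and the hypothesis is that the members of $I$ in each $V[G]$ are subsets of $V$. The paragraph before [1, Definition 2.15] takes $I$ to contain the invariants of stable virtual classes. By [1, Observation 3.7], these are the sets we call invariants, so Theorem 1 is the full theorem proved there.

This convention cannot be dropped. Over ZFC, [1, §4.1] gives an unstable ergodic name for $=^{++}$ with $\mathbb P$ countably closed. The relation $=^{++}$ has an absolute classification by hereditarily countable sets, and every hereditarily countable set of $V[G]$ is a subset of $V$. The statement would therefore be false if $I$ could be just the hereditarily countable sets of $V[G]$. Corollary 3 does not depend on the convention.
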